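# Totally geodesic period maps are Kobayashi geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möller and Viehweg characterized the algebraic curves in $\mathcal A_g$ that are geodesics for the Kobayashi metric. We show that a closed algebraic submanifold of $\mathcal A_g$, of any dimension, which is totally geodesic for *some* invariant length metric is a Kobayashi geodesic, and is uniformized by a factor of its period map. We prove the same in arbitrary weight: for all curves, and in higher dimension under a restriction on the non-classical factors of the monodromy domain.

## Introduction

Let $Y$ be a connected non-singular quasi-projective variety of positive dimension over $\mathbb C$, and let $\mathbb W$ be a polarized $\mathbb Z$-variation of Hodge structures on $Y$ whose period map is a proper immersion. Our purpose is to decide when the period map is totally geodesic for an invariant metric, without saying in advance which metric is meant.

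For curves in weight one, two answers are known. The Bergman metric gives Shimura curves [VZ04]. The Kobayashi metric gives a larger class: by [MV10, Theorem 1.2], a curve is a Kobayashi geodesic in $\mathcal A_g$ exactly if its logarithmic tangent sequence splits, or equivalently if one direct factor of $\mathbb W_{\mathbb C}$ is maximal Higgs. The last condition says that one component of the period map uniformizes $Y$.

Theorem 1.4 extends the equivalence between being geodesic and being uniformized in this way in three directions.

- The metric is any invariant length metric. It need not be smooth or strictly convex. The hypothesis is local, and does not compare the induced metric with an intrinsic metric of $Y$.
- The weight is arbitrary.
- The dimension is arbitrary.

In weight one, and for curves, there is no further assumption. Otherwise we need the factors of the monodromy domain to be admissible (Definition 1.3). This allows all unitary and real symplectic groups and all period domains of weight at least three with non-zero Hodge numbers. We have not been able to remove this assumption; see Section 7.

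In higher dimension, the totally geodesic subvarieties for the Bergman metric were determined by Moonen [Mo98], and numerical criteria appear in [MVZ12] and [CGT26]. In higher weight, Hu, Lü and Zuo [HLZ26] obtain Kobayashi geodesics in moduli spaces from an Arakelov equality. In $\mathcal M_{g,n}$, Hu, Li, Zhang and Zuo [HLZZ26] show that Weil–Petersson totally geodesic subvarieties are totally geodesic for the Teichmüller metric. Corollary 1.5 is an analogue for $\mathcal A_g$ and all invariant metrics at once.

The proof in [MV10] rests on the structure of complex geodesics in the Siegel space, which has no counterpart for a general metric. We use the Ax–Schanuel theorem on $Y\times\overline Y$ instead, a device for handling real conditions that also appears in [Ta26]. It shows that a geodesic in $Y$ cannot satisfy many equations. In Section 3 this eliminates the non-classical factors. In Section 5 it shows that $Y$ avoids certain small faces of the unit ball, and a degree argument then determines the faces that it does meet. Section 6 turns this into a product decomposition of the universal covering.

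## 1. A characterization of totally geodesic period maps

We may replace $Y$ by a finite étale covering. Let $\mathbf G$ be the adjoint group of the connected algebraic monodromy group, and assume that the monodromy lies in $G=\mathbf G(\mathbb R)^+$. The period map lifts to a horizontal immersion
$$\varphi:\widetilde Y\longrightarrow D=G/V$$
of the universal covering into the *monodromy domain*, the orbit of the algebraic monodromy group containing its image (see [An92], [BT19]). By properness, invariant Riemannian metrics on $D$ pull back to complete metrics.

We index the $\mathbb Q$-simple factors of $\mathbf G$ by $i\in Q$, and write $\mathbf G_P$, $D_P$, $\varphi_P$ for $P\subset Q$. The letter $j$ is reserved for the simple real factors $G_j$, with period maps $\varphi_j:\widetilde Y\to D_j=G_j/V_j$. For compact $G_j$ the domain is a point, and we omit these factors. The remaining $\varphi_j$ are non-constant.

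A factor is *classical* if $D_j$ is a bounded symmetric domain all of whose tangent vectors are horizontal. Let $R$ be the set of classical factors. For $I\subset R$ put $M_I=\prod_{j\in I}D_j$, and let $f_I:\widetilde Y\to M_I$ be the period map. We write $M=M_R$ and $f=f_R$.

**Definition 1.1.** An *invariant metric* on $D$ is a $G$-invariant length metric $d$ inducing the usual topology. A path in $\widetilde Y$ is *minimizing* if its image is a shortest path in $D$. The map $\varphi$ is *totally geodesic for $d$* if each point of $\widetilde Y$ has a neighbourhood any two points of which are joined by a minimizing path in $\widetilde Y$.

Let $k_D$ be the Kobayashi distance defined by chains of horizontal holomorphic discs. We call $\varphi$ a *Kobayashi geodesic* if $k_D(\varphi(z),\varphi(z'))=k_{\widetilde Y}(z,z')$ for all $z,z'$.

By Berestovskii's theorem [Be89], every invariant metric is given by an invariant norm on an invariant bracket generating distribution. We denote its unit ball at the base point by $B$.

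**Lemma 1.2.** *Suppose that any two points of $\varphi(\widetilde Y)$ are joined by a path tangent to a given invariant distribution on $D$. Then the distribution is bracket generating.*

*Proof.* Let $G'\supset V$ be the connected group whose Lie algebra is generated by $\mathfrak v$ and the distribution. The monodromy moves the base point inside its $G'$-orbit, so it lies in $G'$. By Zariski density $\mathfrak g'$ is an ideal. It contains a Cartan subalgebra, so $\mathfrak g'=\mathfrak g$. ∎

This has two consequences. First, $k_D$ is an invariant metric. Indeed, it is a length metric by construction, and it dominates a Riemannian distance by the Schwarz lemma of [GS69]. It is continuous by Chow's theorem, applied to the horizontal discs attached to root vectors.

Second, suppose that $\varphi$ is totally geodesic for an invariant metric on a larger period domain. Intersecting the unit ball with $TD$ gives an invariant metric on $D$ for which $\varphi$ is totally geodesic.

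**Definition 1.3.** A factor $D_j$ is *admissible* if one of the following holds.

1. It is classical.
2. It is a connected period domain for all polarized Hodge structures $H=H^k\oplus\dots\oplus H^0$ with given non-zero Hodge numbers. Here we allow real Hodge structures with $k\ge3$ and complex Hodge structures with $k\ge2$.
3. The rank of $\mathfrak g_{j,\mathbb C}$ is at least $2\dim Y$.

In weight one all factors are classical. A non-classical factor has rank at least two, so over a curve all factors are admissible. By Lemma 1.2 the horizontal distribution is bracket generating, so every factor with group $\mathrm{PU}(p,q)$ or $\mathrm{PSp}(2g,\mathbb R)$ satisfies 1 or 2.

**Theorem 1.4.** *If all factors of $D$ are admissible, the following conditions are equivalent.*

a) *$\varphi$ is a Kobayashi geodesic.*

b) *$\varphi$ is totally geodesic for some invariant metric.*

c) *For some $A\subset R$, the map $f_A:\widetilde Y\to M_A$ is biholomorphic.*

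In weight one, $k_D$ is the restriction of the Kobayashi distance of the Siegel space $\mathbb H_g$, since both are given by the spectral norm. We obtain the following two unconditional statements.

**Corollary 1.5.** *A proper immersion $Y\to\mathcal A_g$ is totally geodesic for some $\mathrm{Sp}(2g,\mathbb R)$-invariant metric if and only if $\widetilde Y\to\mathbb H_g$ preserves Kobayashi distances. This happens if and only if $\widetilde Y$ is the graph of a holomorphic map $D'\to D''$ in a holomorphically and totally geodesically embedded product $D'\times D''\subset\mathbb H_g$ of bounded symmetric domains.*

**Corollary 1.6.** *Let $Y$ be a curve and let $\mathbb W$ have any weight. Then a) and b) hold if and only if $G$ has a factor $\mathrm{PSL}(2,\mathbb R)$ whose period map uniformizes $Y$.*

*Proof of "c) ⟹ a) ⟹ b)" in Theorem 1.4.* Both $\varphi$ and the projection $D\to M_A$ decrease Kobayashi distances. If their composition is an isomorphism, $\varphi$ is an isometry.

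Under a), $k_{\widetilde Y}$ is a true distance. It is therefore a length metric inducing the topology of $\widetilde Y$. By local compactness nearby points are joined by shortest paths, which gives b) with $d=k_D$. ∎

Sections 2 to 6 prove that b) implies c).

## 2. Intersections with real subvarieties

We use the Ax–Schanuel theorem in the following form. It is due to Bakker and Tsimerman [BT19] in the pure case, and to Gao and Klingler [GK24, Theorem 1.1] and Chiu [Ch21] in general.

**Theorem 2.1.** *Let $X$ be a non-singular quasi-projective variety with an admissible graded-polarized $\mathbb Z$-variation of mixed Hodge structures, with monodromy domain $D'$. Let $\mathcal Z$ be an irreducible analytic germ in the graph of the period map, whose projection to $X$ is Zariski dense. Then its Zariski closure in $X\times\check D'$ has dimension at least $\dim\mathcal Z+\dim D'$.*

We also use three standard facts. The connected monodromy group is normal in the generic Mumford–Tate group [An92]. A variation with finite monodromy has constant period map [Sch73]. Fibres of period maps are algebraic [CDK95].

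The conjugate variety $\overline Y$ carries the conjugate variation. For $P\subset Q$, call $z\in\widetilde Y$ *$P$-general* if the Mumford–Tate group of $(\varphi_P(z),\overline{\varphi_P(z)})$ is $\mathbf G_P\times\mathbf G_P$. The diagonal is maximally totally real in $Y\times\overline Y$. Hence the points that are not $P$-general form a countable union of proper real analytic subsets.

Call $z$ *regular* if the period map to every product of real factors has maximal rank at $z$. This excludes a proper closed complex analytic subset.

**Lemma 2.2.** *Let $z$ be $P$-general. Let $z_m\to z$ be points different from $z$, lying over an algebraic subvariety $Y_1\subset Y$, with $\varphi_i(z_m)\ne\varphi_i(z)$ for all $i\in P$. Assume that*
$$\varphi_P(z_m)\in\exp(u_m)W,$$
*where $W\subset D_P$ is semialgebraic and $u_m\to0$ in a linear subspace $\mathfrak z$ of the Lie algebra of an $\mathbb R$-split torus of $G_P$. Then*
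$$\dim_{\mathbb R}D_P-\dim_{\mathbb R}W-\dim_{\mathbb R}\mathfrak z<\dim_{\mathbb R}Y_1 .$$

The subspace $\mathfrak z$ may be irrational, which is why we need mixed variations.

*Proof.* Let $S$ be the complexified torus. Among the complex analytic germs at $(z,\bar z,0)$ containing infinitely many of the points $(z_m,\bar z_m,u_m)$, choose a minimal one $U$. It is irreducible and of positive dimension, and it lies in every analytic germ containing the whole sequence.

Let $X$ be the Zariski closure of its image in $Y\times\overline Y\times S$, and let $S'$ be the smallest subtorus containing the image of $X$ in $S$. Then
$$\dim X\le\dim_{\mathbb R}Y_1+\dim S'.$$
On the smooth locus of $X$, take the direct sum of the variation $(\varphi_P,\bar\varphi_P)$ and the Kummer variation on $S'$, whose period map is the logarithm.

Since $X$ passes over $(z,\bar z)$, the first summand has generic Mumford–Tate group $\mathbf G_P\times\mathbf G_P$. Its period map is non-constant in each $\mathbb Q$-simple factor. By normality, its monodromy group is the whole group. The second summand has monodromy group $\mathbb G_a^{\dim S'}$, because an invertible regular function with a single-valued logarithm is constant. The two groups have no common non-trivial quotient. So the monodromy domain of the sum has complex dimension $\dim_{\mathbb R}D_P+\dim S'$.

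Let $W_{\mathbb C}\subset\check D_P\times\overline{\check D_P}$ be the complexification of $W$. The graph of the period map on $U$ lies in the algebraic set whose fibre over $(z',\bar z'',s)\in X$ is $sW_{\mathbb C}\times\mathfrak z_{\mathbb C}$. Theorem 2.1 gives
$$\dim X+\dim_{\mathbb R}W+\dim_{\mathbb R}\mathfrak z\ \ge\ 1+\dim_{\mathbb R}D_P+\dim S',$$
and the lemma follows. ∎

## 3. Non-classical factors

Let $\langle\, ,\rangle$ be the Killing form, and let $\mathfrak v_z$ be the isotropy algebra of a point $z$. For $0\ne a\in\mathfrak g_j$ put
$$W_a=\{z\in D_j:\ a\perp\mathfrak v_z\}.$$
In case 2 of Definition 1.3 write $h=\dim H^{k-1}$.

**Lemma 3.1.** *The real codimension of $W_a$ is at least the rank of $\mathfrak g_{j,\mathbb C}$. In case 2 of Definition 1.3 it is at least $2h$.*

*Proof.* We drop the index $j$. The codimension in question is that of $\mathcal O\cap\mathfrak v^\perp$ in the adjoint orbit $\mathcal O$ of $a$. For a subalgebra $\mathfrak l$, the moment map $\mu_{\mathfrak l}:\mathcal O\to\mathfrak l^*$ has rank $\dim[\mathfrak l,b]$ at $b$.

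Let $\mathfrak t\subset\mathfrak v$ be a Cartan subalgebra of $\mathfrak g$. Its compact torus acts effectively on $\mathcal O$. The points with a given stabilizer $\mathfrak s\subset\mathfrak t$ form a symplectic submanifold. This has codimension at least $2\dim\mathfrak s$, since $\mathfrak s$ acts faithfully on the normal space. On it $\mu_{\mathfrak t}$ has constant rank $\dim\mathfrak t-\dim\mathfrak s$. So $\mu_{\mathfrak t}^{-1}(0)$ has codimension at least $\dim\mathfrak t$.

In case 2, work in the full isometry algebra of $H$. Put $H''=H^{k-1}$ in the complex case and $H''=H^{k-1}\oplus H^1$ in the real case, and let $H'=(H'')^\perp$. Then
$$\mathfrak g=\mathfrak g'\oplus\mathfrak g''\oplus\mathfrak n,\qquad \mathfrak n\cong\mathrm{Hom}_{\mathbb C}(H',H^{k-1}),\qquad \mathfrak v=\mathfrak v'\oplus\mathfrak l,\qquad \mathfrak l=\mathfrak u(h)\subset\mathfrak g''.$$
Here $\dim H'\ge2$, and $\dim H'\ge3$ in the orthogonal case, so $\mathfrak g'$ acts irreducibly on $H'$. Suppose that $Z\subset\mathcal O\cap\mathfrak v^\perp$ is a submanifold of codimension less than $2h$ in $\mathcal O$. Write its points as $b=b'+b''+b_{\mathfrak n}$.

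Assume first that $b_{\mathfrak n}$ has rank $s>0$ at some $b\in Z$. Then $\dim[\mathfrak l,b_{\mathfrak n}]=s(2h-s)$. This forces $s=1$ and $Z=\mu_{\mathfrak l}^{-1}(0)$ near $b$. So $Z$ is locally invariant under $\exp\mathfrak g'$. The conjugates of $\mathfrak v'$ span $\mathfrak g'$, hence $\mu_{\mathfrak l+\mathfrak g'}$ vanishes on $Z$ near $b$. But $\mathfrak l$ preserves the hyperplane $\ker b_{\mathfrak n}$ and $\mathfrak g'$ does not. So this moment map has rank at least $2h$, a contradiction.

Otherwise $\mu_{\mathfrak l}$ and $b_{\mathfrak n}$ both vanish on $Z$, and
$$\operatorname{codim}Z\ge\dim[\mathfrak l,b'']+\dim[\mathfrak n,b].$$
If $b''=0$, then $b'\ne0$ and the second term is at least $2h$.

If $b''\ne0$, we are in the real case. Then $b''$ has two eigenvalues $\pm t\ne0$ on $H''$, so the second term is at least $\operatorname{rk}(b'+t)+\operatorname{rk}(b'-t)\ge\dim H'$. Moreover $b''$ is a symmetric or alternating form on $\mathbb C^h$, of rank $s>0$. The first term is therefore at least
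$$2s(h-s)+\tfrac{s(s+1)}2\ge2h-1,\qquad\text{respectively}\qquad 2s(h-s)+\tfrac{s(s-1)}2\ge2h-3 .$$
The alternating case is the orthogonal one, so the sum is always at least $2h$. This is again a contradiction. ∎

The next bound uses horizontality to produce an atypical intersection, as in [BKU24]. Bounds linear in the Hodge numbers were obtained by Khelifa [Kh24].

**Lemma 3.2.** *In case 2 of Definition 1.3, let $i\in Q$ be the factor to which $j$ belongs. Then $\operatorname{rk}\varphi_i\le h$.*

*Proof.* By Griffiths transversality, the map from the total space of the bundle $H^k$ on $\widetilde Y$ to $H$ has rank at most $\dim H^k+h$. So through a regular Hodge generic point there is an irreducible germ $U$, of codimension at most $h$, along which a fixed vector $\omega\ne0$ stays in $H^k$.

If $\operatorname{rk}\varphi_i>h$, then $\varphi_i$ is non-constant on $U$. The $i$-th variation on the Zariski closure of $U$ then has monodromy group $\mathbf G_i$. In $\check D_j$ the condition $\omega\in H^k$ has codimension $\dim H-\dim H^k$, or one less in the orthogonal case. This exceeds $h$, contradicting Theorem 2.1. ∎

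**Proposition 3.3.** *Assume that all factors are admissible and that b) holds. Then $f:\widetilde Y\to M$ is an immersion, it is totally geodesic for an invariant Finsler metric on $M$, and the pullback of this metric is complete.*

*Proof.* Write $\mathfrak g=\mathfrak v\oplus\mathfrak m$, so that $B\subset\mathfrak m$, and let $\mathfrak p\subset\mathfrak m$ be the tangent space of $M$. Averaging over the groups $V_j$ shows that $B$ is stable under projection to any sum of factors. Since $B$ is bracket generating and the classical factors have irreducible isotropy, $B\cap\mathfrak p$ is the unit ball of a norm on $\mathfrak p$. The resulting distance $d_M$ satisfies $d_M\le d$.

Let $y$ be a $Q$-general point such that each $\varphi_i$ has maximal rank along its whole fibre through $y$. By Sard's theorem, almost every point has this property. Let $c:[0,\ell]\to\widetilde Y$ be a minimizing path of unit speed starting at $y$. Let $P$ be the set of $i$ for which $\varphi_i\circ c$ is non-constant. Lift $\varphi_P\circ c$ to a path $g(t)$ in $G_P$ with $g(0)=1$ and $u=g^{-1}\dot g\in B\cap\mathfrak m_P$.

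This path is time optimal between two cosets of $V_P$. Pontryagin's maximum principle, with its transversality condition [AS04, Chapters 12 and 18], gives $0\ne a\in\mathfrak g_P$ with $a\perp\mathfrak v$ such that $a(t)=\mathrm{Ad}(g(t))^{-1}a$ satisfies
$$\langle a(t),u(t)\rangle=\max_{B\cap\mathfrak m_P}\langle a(t),\cdot\rangle$$
almost everywhere. This includes abnormal extremals. For $\xi\in\mathfrak v$, the invariance of $B$ gives
$$\tfrac d{dt}\langle a(t),\xi\rangle=\langle a(t),[u,\xi]\rangle=0 .$$
So $a(t)\perp\mathfrak v$ for all $t$.

Suppose that $a_j\ne0$ for a non-classical factor $j$, belonging to $i\in P$. Then $\varphi_j\circ c$ lies in $W_{a_j}$. Let $z$ be the endpoint of the maximal initial segment of $c$ on which $\varphi_i$ is constant. It is $\{i\}$-general, and $\varphi_i$ has maximal rank there. Choose an algebraic subvariety $Y_1$ through $z$, of dimension $\operatorname{rk}\varphi_i$ and transversal to the fibre. Just after $z$, the path $\varphi_i\circ c$ lifts to $Y_1$. Lemma 2.2 with $\mathfrak z=0$ gives
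$$\operatorname{codim}_{\mathbb R}W_{a_j}<2\operatorname{rk}\varphi_i ,$$
which contradicts Lemmas 3.1 and 3.2.

So $a(t)\in\mathfrak p$ for all $t$. Its derivative $[a(t),u]$ lies in $\mathfrak v$, hence vanishes. Thus $g(t)$ centralizes $a$, and $\langle a,u\rangle$ equals the dual norm $\|a\|^*$. The form $\langle a,\cdot\rangle$ integrates to a character of the connected centralizer that is trivial on its maximal compact subgroup. Writing $f(c(\ell))=\operatorname{Exp}x$, we get $\langle a,x\rangle=\ell\|a\|^*$, so $\|x\|\ge\ell$. By Lemma 4.1 below, $d_M=d$ at the endpoints of $c$.

By continuity, $d_M=d$ on all pairs of points in each neighbourhood from Definition 1.1. So minimizing paths remain minimizing in $M$. Finally $d$ dominates an invariant Riemannian distance, so $\|df(v)\|\ge\epsilon\,|d\varphi(v)|$ for a constant $\epsilon>0$. This gives the other two assertions. ∎

## 4. Geodesics and faces

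From now on $K=\prod_{j\in R}K_j$ is the isotropy group of $M$, and $B\subset\mathfrak p=\bigoplus\mathfrak p_j$ is the unit ball of a $K$-invariant norm. Dimensions of vector spaces and convex sets are real. For a convex set $F$, let $F^0$ be the span of $F-F$ and let $\partial F$ be its relative boundary. The face of $B$ on which a linear form $a\ne0$ is maximal is denoted by $F_a$.

The first two lemmas are essentially known; see [Bh03] and [BGH13]. We include short proofs.

**Lemma 4.1.** *For $0\ne x\in\mathfrak p$ one has $d_M(o,\operatorname{Exp}x)=\|x\|$. Every shortest path from $o$ to $\operatorname{Exp}x$ lies in $\operatorname{Exp}(\mathbb R_{\ge0}F)$, where $F$ is the smallest face of $B$ containing $x/\|x\|$.*

*Proof.* After parallel transport, the differential of $\operatorname{Exp}^{-1}$ at $\operatorname{Exp}w$ is
$$\frac{\operatorname{ad}w}{\sinh\operatorname{ad}w}=\int_{\mathbb R}\cos(t\operatorname{ad}w)\,\frac{\pi\,dt}{4\cosh^2(\pi t/2)} ,$$
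and the measure has total mass one. The vector $\cos(t\operatorname{ad}w)v$ is the real part of $\mathrm{Ad}(e^{\sqrt{-1}\,tw})v$. For $a,v\in\mathfrak p$, the maximum of $\langle a,\mathrm{Ad}(g)v\rangle$ over the compact real form equals the maximum over $K$: both are attained when the two vectors lie in the same closed Weyl chamber. Hence $\cos(t\operatorname{ad}w)v\in\operatorname{conv}(Kv)$.

So $\operatorname{Exp}^{-1}$ is $1$-Lipschitz, which gives the distance formula. If $\operatorname{Exp}w$ lies on a shortest path, then $\|x-w\|\le\|x\|-\|w\|$. Equality in the triangle inequality puts $w$ in the cone over $F$. ∎

**Lemma 4.2.** *The span $E$ of any face of $B$ is a Lie triple system. If $a\in\mathfrak p$ is viewed as a linear form, then $[a,F_a]=0$.*

*Proof.* Every face is reached by a chain $B=F_0\supset F_1\supset\cdots$, where $F_\nu$ is the set of maxima on $F_{\nu-1}$ of some $a_\nu\in E_{\nu-1}=\operatorname{span}F_{\nu-1}$. We show by induction that $F_\nu$ is invariant under $\exp[E_\nu,E_\nu]$.

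For $x\in F_\nu$, maximality gives $\langle a_\nu,[[a_\nu,x],x]\rangle=0$, so $[a_\nu,x]=0$. Therefore $\exp[E_\nu,E_\nu]$ fixes $a_\nu$ and preserves $F_{\nu-1}$. So it preserves $F_\nu$, and $[[E_\nu,E_\nu],E_\nu]\subset E_\nu$. ∎

**Lemma 4.3.** *Let $T\subset\mathfrak p$ be a subspace of codimension $c$. For almost every $\lambda\in T^*$, each extension $a$ of $\lambda$ with $\dim F_a\ge c$ satisfies $T\oplus F_a^0=\mathfrak p$.*

*Proof.* Put $n=\dim T$. The face $F_a$ is the subdifferential of the dual norm at $a$. By [AAC92], the set where it has dimension at least $c$ is covered by countably many $n$-dimensional $C^1$-submanifolds, up to a set of $n$-dimensional measure zero.

On each of these submanifolds the dual norm is differentiable almost everywhere. At such a point $a$, all elements of $F_a$ induce the same form on the tangent space. If $\dim F_a\ge c$, the tangent space is therefore the annihilator of $F_a^0$. By Sard's theorem it maps isomorphically to $T^*$, except over a null set of $\lambda$. ∎

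## 5. The faces met by a totally geodesic submanifold

We assume the conclusion of Proposition 3.3. For $I\subset R$, the spaces
$$T_I=\ker df_{R\setminus I}$$
form a holomorphic foliation on the regular locus. Put $c_I=\dim\mathfrak p_I-\dim T_I$.

For $z,z'\in\widetilde Y$, let $\log_zz'\in\mathfrak p$ be the Riemannian logarithm of $f(z')$ at $f(z)$, transported to the base point by a fixed element of $G$. Another choice changes it by an element of $K$. The *support* of a vector is the set of $j\in R$ for which its component is non-zero.

Let $Q(I)$ be obtained from $Q$ by deleting those $i$ for which $\operatorname{rk}\varphi_i=1$ and no real factor of $i$ lies in $I$. Call a point *$I$-good* if it is regular and $Q(I)$-general. The deletion will matter in Section 6.

**Lemma 5.1.** *Let $z$ be $I$-good, and let $F$ be a proper face of $B$ invariant under $K_j$ for all $j\notin I$. Suppose that $z_m\to z$, and that the vectors $\log_zz_m$ lie in $\mathbb R_{>0}F$ and all have support $I'$. Then $\dim(F\cap\mathfrak p_{I'})\ge c_{I'}$.*

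*Proof.* By Lemma 4.2, applied to $B\cap\mathfrak p_{I'}$, the span $E$ of $F\cap\mathfrak p_{I'}$ is a Lie triple system. By invariance it contains $\mathfrak p_j$ for $j\in I'\setminus I$.

We may assume that $P_1=\{i:\varphi_i(z_m)\ne\varphi_i(z)\}$ does not depend on $m$. Let $R_1\supset I'$ be the set of classical factors belonging to $P_1$. The $z_m$ lie in the fibre $Y_1$ of $\varphi_{Q\setminus P_1}$ through $z$.

If $i\in P_1\setminus Q(I)$, all real factors of $i$ have the same fibres near $z$. So its classical factors lie in $I'\setminus I$ and are contained in $E$. Projecting to the factors of $P=P_1\cap Q(I)$ therefore does not change the codimension of $E$ in $\mathfrak p_{R_1}$.

The projection of $E$ splits as $\mathfrak z\oplus E'$, its flat and semisimple parts. The set $\operatorname{Exp}E'$ is semialgebraic, being an orbit of a semisimple group. Apply Lemma 2.2, taking for $W$ the product of $\operatorname{Exp}E'$ with the non-classical factors of $D_P$. We get
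$$\dim E>\dim\mathfrak p_{R_1}-\dim_{\mathbb R}Y_1\ge c_{I'} .$$
The second inequality holds because $T_{I'}$ contains the kernel of $T_zY_1\to\mathfrak p_{R_1\setminus I'}$. Since $\dim E=\dim(F\cap\mathfrak p_{I'})+1$, the lemma follows. ∎

Fix a regular $Q$-general point $y$. Take $f(y)$ as base point, and regard $T=T_y\widetilde Y$ as a complex subspace of $\mathfrak p$. At $y$ we have $T_I=T\cap\mathfrak p_I$.

**Proposition 5.2.** *For almost every $\lambda\in T^*$ there are a disjoint union $I=A\sqcup J\subset R$, a vector $x\ne0$ with support $A$, and a $K_J$-invariant convex body $C\subset\mathfrak p_J$, such that $F=x+C$ is a face of $B\cap\mathfrak p_I$ and the following hold.*

i) *$T_I\oplus\mathfrak p_J=\mathfrak p_I$, and $\lambda$ attains its maximum on $B\cap T$ at a vector of $T_I$.*

ii) *There are points $y_m\to y$ such that $\log_yy_m$ lies in $\mathbb R_{>0}F$ and has support $I$.*

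iii) *If $z$ is $I$-good and is joined to $z'$ by a minimizing path, then $\log_zz'\notin\mathbb R_{>0}K\partial F$.*

*Proof.* Choose $\lambda\ne0$ such that Lemma 4.3 applies to $\lambda|_{T_I}$ in $\mathfrak p_I$ for every $I$. This property is preserved under positive scaling.

**Claim 5.3.** *There are a point $y'$ near $y$ and an extension $a$ of a positive multiple of $\lambda$ with $\log_yy'\in\mathbb R_{>0}F_a$.*

*Proof.* Parametrize the image of a neighbourhood of $y$ under $\log_y$ by $\beta(v)=v+O(|v|^2)$, for $v\in T$. Take a small sphere in $T$ on which $\|\beta(v)-v\|<\|v\|/3$.

Assume first that the norm is smooth, and let $a_v$ be its differential at $\beta(v)$. Then $a_v(v)\ge\|v\|/3$. So $v\mapsto a_v|_T$ has non-zero degree as a map to $T^*\setminus\{0\}$, and it meets the ray through $\lambda$. In general, approximate the norm by smooth norms and pass to a limit. The lower bound keeps the limit non-zero on $T$. ∎

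By Lemma 4.1, a minimizing path from $y$ to $y'$ supplies points $y_m\to y$ with $\log_yy_m\in\mathbb R_{>0}F_a$. We may assume that these vectors have a common support $I$.

For $L\subset R$ put $F_L=F_a\cap\mathfrak p_L$ and $E_L=\operatorname{span}F_L$. If $F_L$ is non-empty, the choice of $\lambda$ gives $\dim F_L\le c_L$. Call $L$ *tight* if equality holds; in that case $T_L\oplus F_L^0=\mathfrak p_L$. Since $y$ is $R$-good, Lemma 5.1 shows that $I$ is tight.

We put $F=F_I$, so that ii) holds. A limit of the unit vectors in the directions $\log_yy_m$ lies in $T_I\cap F_a$. This gives the second half of i).

**Claim 5.4.** *Property iii) holds.*

*Proof.* Otherwise, after changing the identification by an element of $K$, the vector $\log_zz'$ is a positive multiple of some $x'\in\partial F$. Let $F'\subset F_a$ be the smallest face of $B$ containing $x'$. It is invariant under $K_j$ for $j\notin I$.

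By Lemmas 4.1 and 5.1 there is $I'$ with $\dim(F'\cap\mathfrak p_{I'})\ge c_{I'}$. Since $F'\cap\mathfrak p_{I'}$ is a face of $F_{I'}$, the set $I'$ is tight and $F_{I'}=F'\cap\mathfrak p_{I'}$. By averaging, $F_{I'}$ is stable under projection to $\mathfrak p_I$. Hence $F_{I\cap I'}\ne\emptyset$, and
$$E_I\cap E_{I'}\subset E_{I\cap I'},\qquad E_I+E_{I'}\subset E_{I\cup I'} .$$
We also have $T_{I\cap I'}=T_I\cap T_{I'}$ and $T_{I\cup I'}\supset T_I+T_{I'}$. Together these give
$$\dim F_{I\cap I'}+\dim F_{I\cup I'}\ \ge\ c_I+c_{I'}\ \ge\ c_{I\cap I'}+c_{I\cup I'} .$$
So $I\cap I'$ is tight.

For tight $L$, the leaf of $T_L$ through $y$ meets $\operatorname{Exp}E_L$ transversally in $M_L$, along a germ of a smooth real curve. The curve for $I\cap I'$ lies in the curve for $I$, so the two coincide. The latter contains the $y_m$, whence $I\subset I'$.

It follows that $F\subset F'$, so $F=F'\cap\mathfrak p_I$. But $x'$ lies in the relative interior of $F'$, hence in that of $F$. This is a contradiction. ∎

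It remains to show that $F^0$ is $K$-invariant, and we may assume $c_I>0$. Use Harish-Chandra coordinates $M_I\subset\mathfrak p_I$. Near $0$, let $\psi$ be a holomorphic submersion to $\mathbb C^{c_I/2}$ whose zero set is the image of a small piece of the leaf of $T_I$ through $y$. For $k\in K$ and $0<r\le r_0$, with $r_0$ small, consider
$$\psi_{k,r}:F\longrightarrow\mathbb C^{c_I/2},\qquad w\longmapsto r^{-1}\psi(\operatorname{Exp}(rkw)).$$
By iii) this map has no zero on $\partial F$. Its degree at $0$ is therefore independent of $k$ and $r$.

As $r\to0$, the map $\psi_{k,r}$ converges in $C^1$ to $d\psi_0\circ k$. Put $\Delta(k)=\det_{\mathbb R}(d\psi_0\circ k|_{F^0})$, with $F^0$ oriented so that $\Delta(1)>0$. If $\Delta(k)\ne0$ and $r$ is small, then $\psi_{k,r}$ is injective. Its degree is the sign of $\Delta(k)$ if it has a zero, and is $0$ otherwise. For $k=1$, property ii) gives zeros for arbitrarily small $r$. Hence
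$$\deg\psi_{k,r}=1\quad\text{and}\quad\Delta(k)\ge0\qquad\text{for all }k,r. \tag{5.1}$$

We use the standard Jordan description of $\mathfrak p_I$ from [Lo77]. Write $a|_{\mathfrak p_I}=\sum a_\nu e_\nu$, with $a_\nu>0$ and orthogonal tripotents $e_\nu$, and put $e=\sum e_\nu$. Let $U_2$ and $U_0$ be the Peirce $2$- and $0$-spaces of $e$, and let $U_2^{\rm sa}$ be the self-adjoint part of $U_2$. We need the following facts.

- The centralizer of $a$ in $\mathfrak p_I$ lies in $U_2^{\rm sa}\oplus U_0$.
- The spaces $U_2$ and $U_0$ are tangent to commuting symmetric subdomains. Their connected isotropy groups $K'$ and $K''$ act trivially on $U_0$ and $U_2$, respectively.
- The orbit $K'e$ is the Shilov boundary of a domain of tube type. It is a compact symmetric space of $K'$, with tangent space $\sqrt{-1}\,U_2^{\rm sa}$ at $e$.

By Lemma 4.2, $F\subset U_2^{\rm sa}\oplus U_0$. Also $F$ is $K''$-invariant, since $K''$ fixes $a$. So $F^0=N'\oplus N$, where $N'\subset U_2^{\rm sa}$ and $N$ is a sum of simple factors of $U_0$.

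**Claim 5.5.** *$N'=0$.*

*Proof.* Pull back the volume form by $d\psi_0$ and average it over $K$. By (5.1), the resulting invariant form is non-zero on $F^0$. Contract it with a basis of $N$ and restrict it to $U_2$. This gives a $K'$-invariant form $\eta$ with constant coefficients, of degree $\dim N'$, which is non-zero on $N'$.

If the degree is positive, $\eta$ is exact. Its restriction to the compact symmetric space $K'e$ is invariant, hence harmonic, hence zero. So $\eta$ vanishes on $\sqrt{-1}\,U_2^{\rm sa}$. Multiplication by $\sqrt{-1}$ on $U_2$ is induced by $K'$, so $\eta$ also vanishes on $U_2^{\rm sa}$, a contradiction. ∎

Thus $F=x+C$, with $0\ne x\in U_2$ and $C$ a $K''$-invariant convex body in the complex space $N$.

**Claim 5.6.** *$T_I\oplus kN=\mathfrak p_I$ for every $k\in K$.*

*Proof.* In our coordinates
$$\operatorname{Exp}(rF)=\operatorname{Exp}(rx)+\operatorname{Exp}(rC)$$
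is the closure of a domain in an affine space parallel to $N$. The holomorphic map $\psi\circ k$ has no zero on its boundary. By (5.1) it has exactly one zero inside, and this zero is simple. The complex Jacobian $\gamma(k,r)\ne0$ at this zero is continuous in $(k,r)$. Put $\gamma_0(k)=\det_{\mathbb C}(d\psi_0\circ k|_N)$.

Fix $k$ with $\gamma_0(k)\ne0$. Write $x=\sum_{\nu=1}^sx_\nu e'_\nu$, with $x_\nu>0$ and orthogonal tripotents $e'_\nu\in U_2$. Consider the tori
$$\Theta_r=\{\zeta\in\mathbb C^s:\ |\zeta_\nu|=\tanh(rx_\nu)\}.$$
For $\zeta\in\Theta_r$ there is $\tau\in K'$ with $\tau\operatorname{Exp}(rx)=\sum\zeta_\nu e'_\nu$. Then $\gamma(k\tau,r)$ is the Jacobian of
$$w\longmapsto\psi\Big(k\Big(\sum\zeta_\nu e'_\nu+w\Big)\Big)$$
at its unique zero in $\operatorname{Exp}(rC)$. By the implicit function theorem, this function of $\zeta$ on the manifold $\bigcup_r\Theta_r$ is locally the restriction of a holomorphic function.

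The form $\gamma^{-1}\bigwedge d\zeta_\nu/\zeta_\nu$ is therefore closed. By Stokes' theorem, the mean of $\gamma^{-1}$ over $\Theta_r$ does not depend on $r$. Letting $r\to0$, we find
$$|\gamma_0(k)|^{-1}\le\max_{k'\in K}|\gamma(k',r_0)|^{-1}.$$
So the non-zero values of $\gamma_0$ are bounded away from zero. As $K$ is connected and $\gamma_0(1)\ne0$, the function $\gamma_0$ vanishes nowhere. ∎

Add to $e$ a maximal tripotent of the complement of $N$ in $U_0$. Then $N$ is the Peirce $0$-space of the sum, hence the lowest eigenspace of a Hermitian element of $\mathfrak k_{\mathbb C}$. Its stabilizer is parabolic, so $KN$ is a compact complex submanifold of the Grassmannian. By Claim 5.6 this submanifold lies in the affine space of complements of $T_I$, so it is a point.

Thus $N=\mathfrak p_J$ for some $J\subset I$. The vector $x$ is orthogonal to $N$, and by ii) its support is $A=I\setminus J$. This proves Proposition 5.2. ∎

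## 6. Splitting of the universal covering

**Proposition 6.1.** *Let $I=A\sqcup J$ be as in Proposition 5.2. There is a biholomorphism $\widetilde Y\cong M_A\times Y_A$ with first projection $f_A$, under which $T_I$ is tangent to the first factor. The associated lifting map $\sigma:f_A^*TM_A\to T\widetilde Y$ is bounded.*

*Proof.* Let $Y^\circ$ be the set of regular points at which $T_I\to f_A^*TM_A$ is an isomorphism, and let $\sigma$ be the inverse there. The set $Y^\circ$ contains $y$. It is obtained by successively removing two proper analytic subsets, so it is connected. We first bound $\sigma$ on $Y^\circ$, which is trivial if $J=\emptyset$.

Let $d_C$ be the invariant distance on $M_J$ with unit ball $C$. Take $z\in Y^\circ$, a tangent vector $u$ at $f_A(z)$ in the $G$-orbit of $x$, and a small $r>0$. Let $z'$ be the nearby point on the leaf of $T_I$ through $z$ with $f_A(z')=\operatorname{Exp}(ru)$. Put
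$$\rho(z,u,r)=d_C(f_J(z),f_J(z'))-r .$$
If $z$ is $I$-good, then $\rho\ne0$ by iii). Its sign $\epsilon(z)$ is therefore independent of $(u,r)$, and it is locally constant on the dense set of $I$-good points. The orbit of $x$ is stable under $-1$, so $\epsilon(z)=\epsilon(z')$ whenever both points are $I$-good. By ii), $\epsilon(y)=-1$.

**Claim 6.2.** *$\epsilon=-1$ at all $I$-good points of $Y^\circ$.*

*Proof.* Let $\Omega_\pm$ be the open set of points near which all $I$-good points have sign $\pm1$. The closed set
$$\Sigma=Y^\circ\setminus(\Omega_+\cup\Omega_-)$$
contains no $I$-good point.

Suppose that $\Omega_+\ne\emptyset$. Then $\Sigma$ separates $Y^\circ$, so it has topological codimension at most one. It is covered by countably many real analytic submanifolds, each lying in one Hodge locus. By the countable sum theorem of dimension theory [HW41], it contains a piece $\mathcal H$ of a real analytic hypersurface. Along $\mathcal H$, the Mumford–Tate group lies in a fixed proper $\mathbb Q$-subgroup $\mathbf P\subset\mathbf G_{Q(I)}\times\mathbf G_{Q(I)}$.

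For a smooth local choice of $u$ and small $r$, the map $z\mapsto z'$ is a local diffeomorphism. It preserves the sets $\Omega_\pm$ in both directions, hence it preserves $\Sigma$. Since $\Sigma$ has no interior, every $\sigma(u)$ is tangent to $\mathcal H$. These vectors span $T_I$, because $x$ has support $A$. So $T_I$ lies in the complex tangent spaces of $\mathcal H$.

The complexification $\mathcal H_{\mathbb C}\subset\widetilde Y\times\overline{\widetilde Y}$ lies in the Hodge locus of $\mathbf P$, and both its projections are submersions. So $\mathbf P$ surjects onto both copies of $\mathbf G_{Q(I)}$. By Goursat's lemma it identifies a simple factor $\mathbf G_i$ of the first copy with a simple factor of the second. For $(z,\bar w)\in\mathcal H_{\mathbb C}$, the point $\varphi_i(z)$ is then determined by $w$. Hence $d\varphi_i$ vanishes on the complex tangent spaces of $\mathcal H$.

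Holomorphic identities valid on $\mathcal H$ hold on all of $Y^\circ$. So $\operatorname{rk}\varphi_i=1$ and $d\varphi_i|_{T_I}=0$. Since $i\in Q(I)$, it has a real factor $j\in I$. Then $f_j$ is constant on the leaves of $T_I$, contradicting ii). ∎

Letting $r\to0$, we see that $df_J(\sigma u)$ has $C$-norm at most one on $Y^\circ$. Since $Kx$ spans $\mathfrak p_A$, the map $\sigma$ is bounded. By Riemann's extension theorem it extends to $\widetilde Y$.

Its image is an integrable holomorphic connection for the submersion $f_A$. By boundedness and completeness, all paths in $M_A$ lift. Since $M_A$ is simply connected, parallel transport gives the product decomposition. ∎

*Proof of "b) ⟹ c)" in Theorem 1.4.* By i), the spaces $T_I$ obtained from the various $\lambda$ span $T$. Indeed, if $T'$ is their sum, then $B\cap T'$ and $B\cap T$ have the same support function almost everywhere.

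Split each $M_A$ in Proposition 6.1 into its simple factors. We obtain finitely many decompositions
$$\widetilde Y\cong D_{j_\alpha}\times Y_\alpha$$
with first projection $f_{j_\alpha}$. Let $\pi_\alpha$ be the corresponding projection of $T\widetilde Y$ onto the tangent bundle of the first factor. The images of the $\pi_\alpha$ span $T$.

Give each tangent space the norm whose unit ball is the closed convex hull of the Kobayashi indicatrix. This is a norm, since $\widetilde Y$ is immersed in a bounded domain. The product formula for the Kobayashi metric gives
$$\|v\|=\max(\|\pi_\alpha v\|,\|v-\pi_\alpha v\|).$$
Any two projections with this property commute [HWW93, Theorem I.1.10].

The unit ball in the image of $\pi_\alpha$ is the irreducible domain $D_{j_\alpha}$, which is not a product. So $\pi_\beta$ restricts to zero or to the identity on this image. By symmetry, $\pi_\alpha\pi_\beta=0$ or $\pi_\alpha=\pi_\beta$, and by connectedness the same alternative holds at every point.

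After discarding repetitions, $\sum\pi_\alpha=\mathrm{id}$ and the $j_\alpha$ are distinct. For $A=\{j_\alpha\}$, the map $f_A$ is a local biholomorphism whose differential has bounded inverse. As $\widetilde Y$ is complete, $f_A$ is a covering, hence an isomorphism. ∎

## 7. Examples and comments

**i)** In weight one, condition c) holds for Shimura subvarieties, for the Teichmüller curves and triangle curves listed in [MV10], and for their products. By Corollary 1.5, no other invariant metric on $\mathcal A_g$ has a totally geodesic algebraic submanifold that the Kobayashi metric does not have. For curves, b) is a further condition equivalent to the three in [MV10, Theorem 1.2].

**ii)** An invariant norm on $T\mathbb H_g$ is a symmetric function of the singular values. Suppose that it is strictly increasing in each of them, as are the Schatten norms for $1\le p<\infty$. Then its totally geodesic algebraic submanifolds are exactly those of the Bergman metric.

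Indeed, in Proposition 5.2 the non-zero singular values of $x+w$, for $w\in\mathfrak p_J$, are those of $x$ together with those of $w$. Since the norm is constant on $x+C$, we get $J=\emptyset$. So $T$ is a sum of factors of $\mathfrak p$. As no $df_j$ vanishes at $y$, we have $T=\mathfrak p$ and $\widetilde Y=D$. The converse follows from Lemma 4.1.

**iii)** Let $\mathbb W$ have weight at least three, non-zero Hodge numbers, and monodromy Zariski dense in the full orthogonal or symplectic group. Then its period map is totally geodesic for no invariant metric, whatever the dimension of $Y$.

**iv)** In higher weight, splitting of the logarithmic tangent bundle inside the *horizontal* tangent bundle does not imply c). Consider the rank four variation of the Dwork pencil of quintics. The middle Higgs field
$$E^{2,1}\longrightarrow E^{1,2}\otimes\Omega^1(\log S)$$
is an isomorphism (see [Fi21]), which provides such a splitting. But the monodromy is Zariski dense in $\mathrm{Sp}_4$, so iii) applies.

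We leave two questions open.

1. Does b) imply c) without admissibility? The assumption enters only through Proposition 3.3. The first case not covered is a non-classical period domain of weight two, with $2\dim Y$ larger than the rank of the group.
2. In higher weight, is c) equivalent to splitting inside the full logarithmic tangent bundle of the monodromy domain?

## References

[AAC92] G. Alberti, L. Ambrosio, P. Cannarsa, *On the singularities of convex functions*, Manuscripta Math. 76 (1992).

[An92] Y. André, *Mumford–Tate groups of mixed Hodge structures and the theorem of the fixed part*, Compositio Math. 82 (1992).

[AS04] A. Agrachev, Yu. Sachkov, *Control theory from the geometric viewpoint*, Springer, 2004.

[Be89] V. N. Berestovskii, *Homogeneous manifolds with intrinsic metric II*, Siberian Math. J. 30 (1989).

[BGH13] L. Biliotti, A. Ghigi, P. Heinzner, *Polar orbitopes*, Comm. Anal. Geom. 21 (2013).

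[Bh03] R. Bhatia, *On the exponential metric increasing property*, Linear Algebra Appl. 375 (2003).

[BKU24] G. Baldi, B. Klingler, E. Ullmo, *On the distribution of the Hodge locus*, Invent. Math. 235 (2024).

[BT19] B. Bakker, J. Tsimerman, *The Ax–Schanuel conjecture for variations of Hodge structures*, Invent. Math. 217 (2019).

[CDK95] E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).

[CGT26] M. Costantini, D. Greb, C. Tamborini, *Arakelov inequalities and characterization of totally geodesic ball quotients in $\mathcal A_g$*, arXiv:2609.37023.

[Ch21] K. C. T. Chiu, *Ax–Schanuel for variations of mixed Hodge structures*, arXiv:2101.10968.

[Fi21] S. Filip, *Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents*, preprint, 2021.

[GK24] Z. Gao, B. Klingler, *The Ax–Schanuel conjecture for variations of mixed Hodge structures*, Math. Ann. 388 (2024).

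[GS69] P. Griffiths, W. Schmid, *Locally homogeneous complex manifolds*, Acta Math. 123 (1969).

[HLZ26] T. Hu, X. Lü, K. Zuo, *Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics*, arXiv:2611.39609.

[HLZZ26] T. Hu, Y. Li, R. Zhang, K. Zuo, *A characterization of Teichmüller totally geodesic subvarieties and finiteness of Weil–Petersson totally geodesic subvarieties in $\mathcal M_{g,n}$*, arXiv:2612.24495.

[HW41] W. Hurewicz, H. Wallman, *Dimension theory*, Princeton, 1941.

[HWW93] P. Harmand, D. Werner, W. Werner, *M-ideals in Banach spaces and Banach algebras*, Lecture Notes in Math. 1547, 1993.

[Kh24] N. Khelifa, *Global variations of Hodge structures of maximal dimension*, arXiv:2412.07053.

[Lo77] O. Loos, *Bounded symmetric domains and Jordan pairs*, Irvine, 1977.

[Mo98] B. Moonen, *Linearity properties of Shimura varieties I*, J. Algebraic Geom. 7 (1998).

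[MV10] M. Möller, E. Viehweg, *Kobayashi geodesics in $\mathcal A_g$*, J. Differential Geom. 86 (2010).

[MVZ12] M. Möller, E. Viehweg, K. Zuo, *Stability of Hodge bundles and a numerical characterization of Shimura varieties*, J. Differential Geom. 92 (2012).

[Sch73] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Ta26] M. Tamiozzo, *Special geodesics and atypical intersections*, arXiv:2603.28465.

[VZ04] E. Viehweg, K. Zuo, *A characterization of certain Shimura curves in the moduli stack of abelian varieties*, J. Differential Geom. 66 (2004).
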